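# A Short Proof of Full Abstraction for Urgency Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urgency programs are recursive programs whose angelic and demonic choices carry numbers that determine the order of resolution. Keskin, Meyer, and van der Wall showed that an infinitary axiom system captures the contextual preorder of these programs. We give a simpler, self-contained proof. Soundness comes from reading choices as unions and intersections. Normal forms come from an induction along plays and one application of the fixed-point rule. Completeness needs a single test construction, the same at every urgency. The proof also covers the specialized theorem for right-separating objectives.

## 1 Introduction

A program may replace another if no surrounding code is worse off for the change. This is the natural notion of refinement, but the quantifier over all surroundings makes it hard to use. A complete axiomatization removes the quantifier and leaves a calculus. The completeness proof matters as well, since every extension of the language has to revisit it.

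We consider the urgency programs of Keskin, Meyer, and van der Wall [1]. Eve resolves the angelic choices $\vee_u$ and Adam the demonic choices $\wedge_u$. Higher urgencies $u$ go first, and ties are broken from left to right. Suppose Eve wants two equal letters in

$$(b\vee_1 c).(b\wedge_2 c)\qquad\text{and}\qquad (b\vee_2 c).(b\wedge_2 c).$$

She wins the first game, because she can copy Adam's letter. She loses the second, because she has to commit before he does. The appended term $b\wedge_2 c$ is thus a test that distinguishes $b\vee_1 c$ from $b\vee_2 c$.

The main theorem of [1] is a sound and complete axiomatization of the contextual preorder. Its proof occupies Sections 4–6 and Appendices B–H of that paper, and we know of no other. We keep its outline of soundness, normalization, and completeness, and simplify each step.

Our first simplification concerns soundness, which [1] proves by a separate game argument for each axiom. We assign to a term the pairs of left and right neighbors with which Eve wins. On suitable pairs, choices become unions and intersections, so the lattice axioms become laws of sets.

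Our second simplification concerns normalization. The original proof needs procedures that concatenate normal forms and combine them under choices of any urgency. It treats recursion by a transfinite iteration and a cardinality argument. We follow the moves of the game, so normal forms are never concatenated. For a non-terminal, we write down the solution directly: it is the join of the normal forms below it.

Our third simplification concerns completeness. The original proof introduces a domination preorder, sets aside its minimal elements, and builds characteristic contexts for each player, with a special argument at the maximal urgency. We put Adam's choice first in the normal form and consider the tests that a term *fails*. Normal forms can then be tested by normal forms of the same urgency, and one formula replaces these notions and cases.

**Structure.** Section 2 recalls the model and Section 3 states the theorems. Sections 4, 5, and 6 prove soundness, normalization, and completeness, using no result of [1]. Section 7 discusses the origin of the ideas. Appendix A treats bounds on the depth of terms.

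## 2 Programming Model

The definitions are those of [1]. Fix a maximal urgency $h\ge1$, a finite alphabet $\Sigma$, and a possibly infinite set of non-terminals. Each non-terminal $A$ has a defining term $E(A)$. *Terms* are generated by

$$t\ ::=\ a\ \mid\ \mathsf{skip}\ \mid\ \mathsf{err}\ \mid\ A\ \mid\ t.t\ \mid\ \textstyle\bigvee_u T\ \mid\ \bigwedge_u T,$$

where $a\in\Sigma$, $1\le u\le h$, and $T$ is a non-empty, possibly infinite set of terms. We write $\bigcirc_u$ for either choice operator and use infix notation for binary choices. Terms are well-founded, and we assume the axiom of choice. That terms form a proper class is harmless, as every game and every derivation is a set.

The *urgency* $\mathrm{urg}(t)$ is $0$ for letters, $\mathsf{skip}$, and $\mathsf{err}$. It is $h$ for non-terminals, $u$ for $\bigcirc_u T$, and the maximum over both operands for a concatenation. Terms of urgency $0$ are *word terms*. They denote elements of the monoid $\Sigma^*\cup\{\mathsf{err}\}$ with unit $\mathsf{skip}$ and zero $\mathsf{err}$. A term is *recursion-free* if no non-terminal occurs in it.

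Every term is a bracketed product of *factors* that are not concatenations. If $\mathrm{urg}(t)>0$, the leftmost factor of urgency $\mathrm{urg}(t)$ is the *leading* one.

### 2.1 Semantics

A move rewrites the leading factor. Eve replaces $\bigvee_u T$ by a member of $T$, Adam does so for $\bigwedge_u T$, and Eve replaces $A$ by $E(A)$. We write $\mathrm{succ}(t)$ for the set of results. Given an *objective* $O\subseteq\Sigma^*$, Eve wins the plays that end in a word term with value in $O$. Adam wins all others, including the infinite ones. We write $t\Downarrow O$, or say that $t$ is *won*, if Eve has a winning strategy from $t$.

We use the usual inductive description of the won terms. Start with the word terms whose value is in $O$. In ordinal stages, add the terms where Eve moves and some successor is present, and those where Adam moves and all successors are present. The stage at which a term enters is its *rank*. From a ranked term, Eve wins by making the rank decrease. From an unranked term, Adam wins by staying among the unranked terms. So the won terms are exactly the ranked ones.

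Brackets and factors $\mathsf{skip}$ affect neither winner nor rank, and we ignore them when reasoning about games.

### 2.2 Contextual Preorder

A *context* $C[\bullet]$ is a term with at most one occurrence of a hole $\bullet$. We write $t\preceq_O t'$ if $C[t]\Downarrow O$ implies $C[t']\Downarrow O$ for all contexts $C$. The *contextual preorder* $t\preceq t'$ requires $t\preceq_O t'$ for all $O$.

## 3 Full Abstraction

We prove both full abstraction theorems of [1]. The first is the main one. The axiomatic relations $\sqsubseteq$ and $\sqsubseteq_O$ are defined below.

**Theorem 1.** *$t\sqsubseteq t'$ if and only if $t\preceq t'$.*

**Theorem 2.** *$t\sqsubseteq_O t'$ implies $t\preceq_O t'$. The converse holds if $O$ is right-separating.*

For $w,w'\in\Sigma^*\cup\{\mathsf{err}\}$, let $w\le_O w'$ if $xwy\in O$ implies $xw'y\in O$ for all $x,y\in\Sigma^*$. Let $w\le^r_O w'$ if this holds for empty $x$ and all $y$. The objective is *right-separating* if the two relations coincide.

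**Definition 1.** The relation $\sqsubseteq_O$ is the least preorder that is preserved by contexts and satisfies the laws in Figure 1. The relation $\sqsubseteq$ is defined in the same way without (S). In the laws, $\equiv$ abbreviates both inequalities. Elsewhere it denotes ${\sqsubseteq}\cap{\sqsupseteq}$.

| | Law | Condition |
|---|---|---|
| (L1) | $\bigcirc_u\{t_i : i\in I\}\sqsubseteq\bigcirc_u\{t'_i : i\in I\}$ | $t_i\sqsubseteq t'_i$ for all $i$ |
| (L2) | $\bigvee_u\{\bigwedge_u T_i : i\in I\}\equiv\bigwedge_u\{\bigvee_u\{f(i) : i\in I\} : f\in\prod_i T_i\}$ | |
| (L3) | $t\wedge_u(t\vee_u t')\equiv t$ and $t\vee_u(t\wedge_u t')\equiv t$ | $\mathrm{urg}(t)\le u$ |
| (L4) | $\bigcirc_u\{\bigcirc_u T_i : i\in I\}\equiv\bigcirc_u\bigcup_i T_i$ | |
| (L5) | $t\sqsubseteq t\vee_u t'$ | $\mathrm{urg}(t)\le u$ |
| (D1) | $t.(\bigcirc_u T)\equiv\bigcirc_u\{t.s : s\in T\}$ | $\mathrm{urg}(t)<u$ |
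| (D2) | $(\bigcirc_u T).t\equiv\bigcirc_u\{s.t : s\in T\}$ | $\mathrm{urg}(t)\le u$ |
| (N) | $\bigvee_u\{\bigcirc_v T\}\equiv\bigvee_u\{\bigcirc_u T\}$ | $u<v$ |
| (E) | $\mathsf{err}\sqsubseteq t$ | |
| (M) | $w\equiv w'$ | word terms of equal value |
| (F1) | $A\equiv E(A)$ | |
| (F2) | $B\sqsubseteq\theta(B)$ | $E(A)\theta\sqsubseteq\theta(A)$ for all $A$ |
| (S) | $w\sqsubseteq w'$ | word terms with $w\le_O w'$ |

**Figure 1.** The axioms of [1]. Within a law, $\bigcirc$ is the same operator throughout. The map $\theta$ sends non-terminals to terms, and $t\theta$ is the result of substituting $\theta(A)$ for every $A$ in $t$.

## 4 Soundness

**Proposition 1 (Soundness).** *$t\sqsubseteq_O t'$ implies $t\preceq_O t'$. Hence $t\sqsubseteq t'$ implies $t\preceq t'$.*

Fix $O$. A *frame* is a pair $(l,r)$ of terms. It is a *$u$-frame* if $\mathrm{urg}(l)\le\max(u-1,0)$ and $\mathrm{urg}(r)\le u$. Put

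$$[t]=\{(l,r) : l.t.r\Downarrow O\},$$

and let $[t]_u$ consist of the $u$-frames in $[t]$. For $1\le u\le v$, a choice of urgency $v$ is leading when placed in a $u$-frame. Therefore

$$\textstyle[\bigvee_v T]_u=\bigcup_{t\in T}[t]_u\qquad\text{and}\qquad[\bigwedge_v T]_u=\bigcap_{t\in T}[t]_u. \tag{1}$$

**Lemma 1.** *If $t$ and $t'$ have urgency at most $u$ and $[t]_u\subseteq[t']_u$, then $[t]\subseteq[t']$.*

*Proof.* We show that $l.t'.r$ is won by induction on the rank of $l.t.r$. For a $u$-frame this is the hypothesis. For any other frame, the same factor of $l$ or $r$ leads in $l.t.r$ and in $l.t'.r$. The same player moves in both, and the successors come in pairs $l'.t.r'$ and $l'.t'.r'$. Some successor of $l.t.r$ has smaller rank if Eve moves, and all do if Adam moves. Apply the induction hypothesis to these. ∎

**Lemma 2.** *If $[E(A)\theta]\subseteq[\theta(A)]$ for all $A$, then $[p]\subseteq[p\theta]$ for all terms $p$.*

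*Proof.* We show that $l.p\theta.r$ is won by induction on the rank of $l.p.r$, for all $l,p,r$ at once. If $p$ is a word term, then $p\theta=p$. Otherwise $l.p.r$ has a leading factor.

Suppose it is a non-terminal in $p$, say $p=p_1.A.p_2$. The only successor $l.p_1.E(A).p_2.r$ has smaller rank, so $l.p_1\theta.E(A)\theta.p_2\theta.r$ is won. The hypothesis of the lemma lets us replace $E(A)\theta$ by $\theta(A)$, which gives $l.p\theta.r$.

In the remaining case, the leading factor lies in $l$ or $r$, or is a choice in $p$. Substitution preserves the urgency of a choice and cannot raise that of a non-terminal. So the corresponding factor leads in $l.p\theta.r$. The successors come in pairs $l'.p'.r'$ and $l'.p'\theta.r'$, and we conclude as in Lemma 1. ∎

*Proof of Proposition 1.* We check that the preorder $[t]\subseteq[t']$ satisfies Definition 1.

For (L1)–(L5), (D1), (D2), and (N), both sides have urgency at most $u$. By Lemma 1 it suffices to compare them on $u$-frames. There, (1) turns (L1)–(L5) into laws of union and intersection. It gives (N) because its right-hand sides do not depend on $v$. It gives (D1) and (D2) because, by their side conditions, moving $t$ into a $u$-frame yields a $u$-frame again.

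Lemma 1 also gives (F1), since $A$ leads in every $h$-frame. It gives (M) and (S), since $0$-frames consist of word terms. Law (E) holds because $[\mathsf{err}]$ is empty, and (F2) is Lemma 2 with $p=B$.

The preorder is preserved by concatenation, as the added term can be moved into the frame. It is preserved by choices due to (L1), and hence by all contexts. So $t\sqsubseteq_O t'$ implies $[C[t]]\subseteq[C[t']]$ for every $C$. The frame $(\mathsf{skip},\mathsf{skip})$ yields $t\preceq_O t'$. The second claim follows since ${\sqsubseteq}\subseteq{\sqsubseteq_O}$ for every $O$. ∎

## 5 Normalization

Let $\mathrm{NF}_0=\Sigma^*\cup\{\mathsf{err}\}$, with one word term chosen for each element. For $u\ge1$, the set $\mathrm{NF}_u$ consists of the terms

$$\textstyle\bigwedge_u\{\bigvee_u S : S\in\mathcal S\},$$

where $\mathcal S$ is a non-empty family of non-empty subsets of $\mathrm{NF}_{u-1}$.

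**Proposition 2 (Normalization).** *For every term $t$ there is $g\in\mathrm{NF}_h$ with $t\equiv g$.*

We first derive that choices are joins and meets.

**Lemma 3.** *Let $\mathrm{urg}(t)\le u$. The following hold for $\sqsubseteq$, and likewise for $\sqsubseteq_O$.*

- *(a) $\bigcirc_u\{t\}\equiv t$.*
- *(b) If $t\in T$, then $\bigwedge_u T\sqsubseteq t\sqsubseteq\bigvee_u T$.*
- *(c) If $s\sqsubseteq t$ for all $s\in T$, then $\bigvee_u T\sqsubseteq t$. If $t\sqsubseteq s$ for all $s\in T$, then $t\sqsubseteq\bigwedge_u T$.*

*Proof.* We omit the index $u$.

(a) By (L3), $t\equiv\bigcirc X$ for some set $X$. By (L4), $\bigcirc\{t\}\equiv\bigcirc\{\bigcirc X\}\equiv\bigcirc X\equiv t$.

(b) Part (a) and (L4) give $\bigcirc T\equiv\bigcirc\{t,\bigcirc T\}$. So (L5) yields $t\sqsubseteq\bigvee T$, and (L5) and (L3) yield $\bigwedge T\equiv t\wedge\bigwedge T\sqsubseteq t\wedge(t\vee\bigwedge T)\equiv t$.

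(c) Use (L1) to compare $\bigcirc T$ with $\bigcirc\{t\}$, and apply (a). ∎

Next, a term is provably equal to the choice of its first move.

**Lemma 4.** *If the leading factor of $p$ is a choice with operator $\bigcirc_v$, then $p\equiv\bigcirc_v\mathrm{succ}(p)$.*

*Proof.* We use induction on $p$. If $p$ is the choice itself, the two sides are identical. Let $p=p_1.p_2$. If the leading factor lies in $p_1$, then $\mathrm{urg}(p_2)\le v$, and we apply the induction hypothesis to $p_1$ and then (D2). If it lies in $p_2$, then $\mathrm{urg}(p_1)<v$, and we apply the induction hypothesis to $p_2$ and then (D1). ∎

**Example.** Following the moves of the first game from the introduction gives

$$(b\vee_1c).(b\wedge_2c)\ \equiv\ \big((b\vee_1c).b\big)\wedge_2\big((b\vee_1c).c\big)\ \equiv\ (b.b\vee_1c.b)\wedge_2(b.c\vee_1c.c).$$

Singleton choices supply the layers that are missing for $\mathrm{NF}_2$.

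**Lemma 5.** *For every recursion-free $t$ with $\mathrm{urg}(t)\le u$ there is $g\in\mathrm{NF}_u$ with $t\equiv g$.*

*Proof.* We use induction on $u$. The case $u=0$ is (M). Let $u\ge1$, and call a term *good* if it is equivalent under $\equiv$ to a member of $\mathrm{NF}_u$.

A choice of urgency $u$ over good terms is good. Indeed, by (L1) we may take the operands in $\mathrm{NF}_u$. A demonic choice is then flattened by (L4). An angelic choice is rewritten by (L2), after which (L4) merges the two adjacent angelic layers.

Recursion-free terms have no infinite plays, by structural induction. A play from a choice continues from one of its operands, and a play from $p_1.p_2$ interleaves sequences of moves from $p_1$ and from $p_2$. We may therefore use well-founded induction along moves.

We show in this way that $\bigvee_u\{p\}$ is good for every recursion-free $p$, whatever its urgency. By Lemma 3(a), this suffices. If $\mathrm{urg}(p)<u$, the outer induction gives $p\equiv g$ with $g\in\mathrm{NF}_{u-1}$, and $\bigvee_u\{p\}\equiv\bigwedge_u\{\bigvee_u\{g\}\}$ is good. Otherwise the leading factor of $p$ is a choice $\bigcirc_v$ with $v\ge u$, and

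$$\textstyle\bigvee_u\{p\}\ \equiv\ \bigvee_u\{\bigcirc_v\mathrm{succ}(p)\}\ \equiv\ \bigvee_u\{\bigcirc_u\mathrm{succ}(p)\}\ \equiv\ \bigcirc_u\{\bigvee_u\{q\} : q\in\mathrm{succ}(p)\}.$$

The first step is Lemma 4, and the second is (N) unless $v=u$. For an angelic choice, the third step applies (L4) to both sides. For a demonic choice, it is (L2) with a one-element index set. By the inner induction, the last term is a choice of urgency $u$ over good terms. ∎

*Proof of Proposition 2.* For each non-terminal $A$, define the recursion-free term

$$\textstyle\theta(A)=\bigvee_h\{g\in\mathrm{NF}_h : g\sqsubseteq A\}.$$

The set is non-empty, since by (E) it contains a normal form of $\mathsf{err}$. Lemma 3(c) gives $\theta(A)\sqsubseteq A$. By structural induction with (L1), $p\theta\sqsubseteq p$ for all terms $p$.

By Lemma 5, $E(A)\theta\equiv g$ for some $g\in\mathrm{NF}_h$. Then $g\sqsubseteq E(A)\equiv A$ by (F1), so $g$ is an operand of $\theta(A)$. Lemma 3(b) gives $E(A)\theta\sqsubseteq\theta(A)$. As this holds for every $A$, law (F2) yields $A\sqsubseteq\theta(A)$.

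Thus $A\equiv\theta(A)$ for all $A$, and $t\equiv t\theta$ by the same structural induction. Lemma 5 applies to $t\theta$. ∎

## 6 Completeness

**Proposition 3 (Completeness).** *If $O$ is right-separating, then $t\preceq_O t'$ implies $t\sqsubseteq_O t'$. Moreover, $t\preceq t'$ implies $t\sqsubseteq t'$.*

Given $O$, we say that $t$ *fails* the test $z$ if $t.z$ is not won.

**Lemma 6.** *Let $O$ be right-separating and $t,t'\in\mathrm{NF}_u$. If $t$ fails every test in $\mathrm{NF}_u$ that $t'$ fails, then $t\sqsubseteq_O t'$.*

*Proof.* We use induction on $u$. For $u=0$, the hypothesis gives $t\le^r_O t'$. Hence $t\le_O t'$, and (S) applies.

For $u\ge1$, write $t=\bigwedge_u\{\bigvee_u S : S\in\mathcal S\}$ and $t'=\bigwedge_u\{\bigvee_u S' : S'\in\mathcal S'\}$. By Lemma 3(c), it suffices to fix $S'\in\mathcal S'$ and show $t\sqsubseteq_O\bigvee_u S'$. Consider the test

$$\textstyle z=\bigwedge_u\Big\{\bigvee_u\{y\in\mathrm{NF}_{u-1} : s'\text{ fails }y\}\ :\ s'\in S'\Big\}.$$

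Each inner set contains $\mathsf{err}$ wrapped in singleton choices, so it is non-empty and $z\in\mathrm{NF}_u$.

For $s\in\mathrm{NF}_{u-1}$, the first two moves from $s.z$ are made in $z$. Therefore

$$s\text{ fails }z\iff\text{for some }s'\in S',\ s\text{ fails every }y\in\mathrm{NF}_{u-1}\text{ that }s'\text{ fails}. \tag{2}$$

In particular, all members of $S'$ fail $z$.

From $t'.z$, the first two moves are made in $t'$. Adam can select $S'$, so $t'$ fails $z$. By hypothesis, $t$ fails $z$ as well. The first two moves from $t.z$ are made in $t$, so there is a set $S\in\mathcal S$ all of whose members fail $z$.

By (2) and the induction hypothesis, every $s\in S$ satisfies $s\sqsubseteq_O s'$ for some $s'\in S'$. Lemma 3 now gives $t\sqsubseteq_O\bigvee_u S\sqsubseteq_O\bigvee_u S'$. ∎

To pass from a fixed objective to all objectives, we need one that separates all words.

**Lemma 7.** *There is an objective $O$ for which $w\le^r_O w'$ implies $w=\mathsf{err}$ or $w=w'$.*

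*Proof.* If $\Sigma$ is empty, take $O=\{\varepsilon\}$. Otherwise fix $a\in\Sigma$ and enumerate $\Sigma^*\times\Sigma^*$ as $(x_i,x'_i)_{i\ge0}$. Put

$$n_0=0,\qquad n_{i+1}=n_i+|x_i|+|x'_i|+1,\qquad O=\{x_ia^{n_i} : i\ge0\}.$$

The length of $x'_ia^{n_i}$ lies in $[n_i,n_{i+1})$, and $x_ia^{n_i}$ is the only word of $O$ with length in this interval. So the suffix $a^{n_i}$ refutes $x_i\le^r_O x'_i$ unless $x_i=x'_i$. It also refutes $x_i\le^r_O\mathsf{err}$. ∎

*Proof of Proposition 3.* Let $O$ be right-separating and $t\preceq_O t'$. By Propositions 1 and 2, we may assume $t,t'\in\mathrm{NF}_h$. The contexts $\bullet.z$ give the hypothesis of Lemma 6, so $t\sqsubseteq_O t'$.

Now take $O$ from Lemma 7. Every pair with $w=\mathsf{err}$ or $w=w'$ belongs to $\le_O$, so $O$ is right-separating. Every instance of (S) follows from (M) and (E), so ${\sqsubseteq_O}={\sqsubseteq}$. Hence ${\preceq}\subseteq{\preceq_O}\subseteq{\sqsubseteq_O}={\sqsubseteq}$. ∎

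Propositions 1 and 3 together prove Theorems 1 and 2.

## 7 Related Work

The closest work is [1], to which the theorems and several ideas of the proof are due. These ideas are the restriction to contexts in which the inserted term moves next, normal forms layered by urgency, tests appended on the right, and the derivation of Theorem 1 from Theorem 2 through one objective. Lemma 1 is a variant of the context lemma in [1], and the test in Lemma 6 descends from its characteristic contexts. Our contribution is the shorter route: the systematic use of (1), the induction in Lemma 5, the closed form for $\theta$, and the uniform induction in Lemma 6.

The tools on this route are classical. Context lemmas go back to Milner [2], and ranks are the attractor construction for reachability games, as in [3]. Reading the two choices as union and intersection is familiar from predicate transformers [4]. Lemma 4 is a head normal form in the sense of process algebra [5]. The definition of $\theta$ follows the pattern of Tarski's fixed-point argument [6].

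Up to empty choices, each layer of the normal form presents a free completely distributive lattice over a poset [7]. Morris [8] used such lattices to model unbounded angelic and demonic choice. Goranko [9] and Venema [10] proved completeness for the algebra of games with choice and sequential composition, which has neither urgencies nor recursion. Lemma 7 is a standard diagonal construction of a disjunctive language in the sense of Shyr [11]. For the same purpose, [1] uses palindromes, and squares in the unary case.

## 8 Conclusion and Future Work

Full abstraction for urgency programs rests on three observations. Choices are unions and intersections on the frames in which they move first. The axioms can follow the moves of the game. Normal forms are distinguished by normal forms of the same urgency.

We have not revisited the complexity results of [1], or completeness for objectives that are not right-separating. Right separation enters Lemma 6 only in the base case, which suggests looking for a version of that lemma with tests on both sides.

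## A Bounding the Infinitary Syntax

We have used the unrestricted syntax of the main text of [1]. To make the terms a set, Appendix A of [1] admits only terms of depth below a limit ordinal $\lambda$ that exceeds the depth of every $E(A)$. This appendix, which the proof above does not need, examines that restriction.

Soundness is inherited, since the restriction removes derivations and contexts and leaves the games unchanged. For completeness, we must check the terms that we built.

Give depth $0$ to word terms and non-terminals, and give any other term the least ordinal above the depths of its operands. Members of $\mathrm{NF}_u$ then have depth $2u$, and $\theta(A)$ has depth $2h+1$. Moves from recursion-free terms do not increase the depth. So every term in Sections 5 and 6 has depth at most $m+\alpha+n$, where $m,n$ are finite and $\alpha$ is the depth of a given term or of some $E(A)$. This is below $\lambda$, and both theorems hold for every such limit ordinal.

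The definition in [1] also counts the concatenations inside word terms. The estimate then becomes $\omega+m+\alpha+n$, and the proof applies to every limit $\lambda\ge\omega^2$.

With this way of counting, some condition on $\lambda$ is necessary. For finitely many finite equations, [1] takes $\lambda=\omega$. That excludes choices over infinitely many words, which its own normal forms use. Read literally, this bound would make Theorem 1 false, as follows.

Let $h=1$ and encode two context-free grammars, with start symbols $A_1$ and $A_2$, using angelic choices. In a $1$-frame, a play first performs a leftmost derivation from $A_i$, so $[A_i]_1=\bigcup_{w\in L(A_i)}[w]_1$. By Section 4, $L(A_1)\subseteq L(A_2)$ implies $A_1\preceq A_2$. The empty context and singleton objectives give the converse.

There are only finitely many terms of each finite depth. So all admitted terms are finite, infinite index families yield no additional instances of the laws, and $\sqsubseteq$ is recursively enumerable, uniformly in the grammars. But inclusion of context-free languages is undecidable [12] and has a recursively enumerable complement, so it is not recursively enumerable. Completeness therefore fails under this bound for some pair of grammars.
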